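# Short Instances Suffice: Approximating the Optimal Competitive Ratio of Randomized Packet Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online packet scheduling with deadlines, weighted unit packets arrive over time, one packet can be sent per slot, and the total weight sent on time is to be maximized. The optimal deterministic competitive ratio is the golden ratio. For randomized algorithms against an oblivious adversary, the best published bounds are $5/4$ and $e/(e-1)$, and both are about twenty years old. We give a competitive-ratio approximation scheme for the randomized problem. For every $\varepsilon>0$ it computes the optimal ratio up to a factor $1+\varepsilon$, and it constructs a polynomial-time online algorithm whose ratio is within the same factor of optimal. Deadlines and weights are unrestricted. The main tool is a randomized online decomposition of any instance into independent instances with constantly many slots that almost preserves the optimum. The scheme extends to every fixed bandwidth and to fractional schedules. As the bandwidth grows, the optimal deterministic and randomized ratios converge to one computable limit.

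**Keywords:** online scheduling, competitive analysis, buffer management, randomized algorithms, approximation schemes

## 1 Introduction

Packet scheduling with deadlines, also called bounded-delay buffer management, is a basic model of an overloaded network switch. It was introduced in 2001 by Hajek [11] and by Kesselman et al. [15], and its central question is the value of the optimal competitive ratio. For deterministic algorithms this question was answered by Veselý, Chrobak, Jeż and Sgall [21]. The randomized case has remained open.

Günther, Maurer, Megow and Wiese [10] proposed a way to attack such questions. They simplify instances until an online algorithm faces only finitely many essentially different situations, and then search through all ways of reacting to them. The result is a finite procedure that approximates the optimal ratio, together with an algorithm that nearly attains it. They did this for completion time objectives on a fixed number of machines.

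In this work we carry out their program for randomized packet scheduling. We show that the optimal ratio is determined, up to any prescribed error, by an explicit finite linear program.

### 1.1 Problem Definition and Previous Results

**Packet scheduling.** Time consists of slots $0,1,2,\dots$. An instance $\mathcal I$ is a finite set of packets. Packet $j$ has integer release time $r_j\ge0$, integer deadline $d_j\ge r_j$, and rational weight $w_j>0$. Its *window* is $W_j=\{r_j,\dots,d_j\}$. In slot $t$ an online algorithm learns the packets released at $t$ and then sends at most one unsent packet whose window contains $t$. It gains the weight of the packets it sends. A set of packets is *schedulable* if its members can be assigned distinct slots in their windows. The maximum weight of a schedulable set is $\mathrm{Opt}(\mathcal I)$.

**Competitive analysis.** A randomized algorithm $\mathsf A$ is *$\rho$-competitive* if $\rho\cdot\mathbb E[\mathsf A(\mathcal I)]\ge\mathrm{Opt}(\mathcal I)$ for every instance $\mathcal I$. Thus the adversary is oblivious. Let $\rho_{\mathsf A}$ be the infimum of these $\rho$, and let $\rho^*$ be the infimum of $\rho_{\mathsf A}$ over all randomized online algorithms, efficient or not. The following notion is due to [10]; we state it in an equivalent form.

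**Definition 1.1.** A *competitive-ratio approximation scheme* is a procedure that, given a rational $\varepsilon>0$, halts and outputs a number $\rho'$ and an online algorithm $\mathsf A$ with $\rho'\le\rho^*\le\rho_{\mathsf A}\le(1+\varepsilon)\rho'$.

**Previous results.** Chin and Fung [7] proved $\rho^*\ge5/4$, and Chin et al. [6] proved $\rho^*\le e/(e-1)\approx1.582$. Better upper bounds have been published for restricted deadlines; see Appendix A and the surveys [9, 20]. To our knowledge, it was not known whether $\rho^*$ is a computable number.

After [10], approximation schemes were found for makespan minimization in the online-list model [5, 17] and for the $k$-server problem on a fixed finite metric [18]. The last of these is closest to our work. It reduces to request sequences of bounded length and then finds the best randomized algorithm by linear programming, a use of linear programs that goes back to Lund and Reingold [16].

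### 1.2 New Results and Methodology

We give a competitive-ratio approximation scheme for randomized packet scheduling (Theorem 4.3). The algorithm it constructs runs in polynomial time per slot. We obtain schemes also when $m$ packets can be sent per slot (Theorem 5.1) and when packets can be sent fractionally (Theorem 5.2). As $m\to\infty$, the optimal deterministic and randomized ratios both converge to the optimal fractional ratio (Theorem 5.4). The constants involved are far too large for an actual computation, and we do not claim a new numerical bound on $\rho^*$.

The obstacle is that the state of an algorithm is not of bounded size. In [10], every job may be assumed to finish within a constant factor of its release date, so old jobs can be forgotten. Here, windows of arbitrarily many different orders of magnitude compete for the same slot. A random offset can delete a small fraction of these scales, but it cannot bound their number.

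We overcome this in two steps.

1. We shorten the windows of packets that are too few to matter at their own scale. The remaining scales form nested *blocks*. Each block is paid for by a number of packets proportional to its length, so the nesting depth can be cut off at a constant.
2. We distribute slots and packets among groups of constant size by a nested random shuffle. Within each block, a group receives a representative sample of the slots. The shuffle tells each group, as soon as a packet becomes available, how many of the group's slots lie before that packet's deadline. Each group is therefore an ordinary short instance.

Several ingredients are known. Geometric rounding, deletion by a random offset, and the view of algorithms as finite maps are used in [10]. The offset idea is the shifting technique of [12], and randomly shifted hierarchical partitions are familiar from [2]. Trimming windows to aligned intervals appears, with a constant-factor loss, in [3]. Our contribution is the decomposition of Section 3 and its consequences.

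**Outline of the paper.** Section 2 simplifies weights and windows. Section 3 constructs the decomposition. Section 4 derives the approximation scheme, and Section 5 treats other settings. The proofs for Sections 2 and 5 are in the appendix.

## 2 General Simplifications and Techniques

We use two standard facts [19].

- By the deficiency form of Hall's theorem, the least number of packets whose removal makes a set $F$ schedulable is $\max_{A\subseteq F}\big(|A|-|\bigcup_{j\in A}W_j|\big)$.
- The schedulable sets form a matroid. Hence, if all weights belong to $\{\theta_1<\dots<\theta_K\}$ and $\theta_0=0$, then
$$\mathrm{Opt}(\mathcal I)=\sum_{i=1}^K(\theta_i-\theta_{i-1})\cdot\operatorname{rank}\{j:w_j\ge\theta_i\}.\tag{2.1}$$

**Simplification of weights.** Fix $\varepsilon$ such that $1/\varepsilon$ is an integer of size at least $10$. Let $L$ be the least integer with $(1+\varepsilon)^L\ge1/\varepsilon$. Put
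$$K=(1/\varepsilon-1)L,\qquad M=(1+\varepsilon)^{K-1},\qquad \Theta=\{1,\,1+\varepsilon,\,\dots,\,M\}.$$

**Lemma 2.1.** *A $\rho$-competitive algorithm for instances with weights in $\Theta$ yields an algorithm for all instances with ratio at most $\rho(1+\varepsilon)/(1-\varepsilon)^2$.*

The next lemma lets us measure losses against the number of packets.

**Lemma 2.2.** *If all weights lie in $\Theta$, packets can be discarded online so that the optimum does not change and at most $K\cdot\mathrm{Opt}(\mathcal I)$ packets remain.*

**Simplification of windows.** Let $p\ge4$ be an integer and $b=p^{2p}$. Draw $u\in\{1,\dots,p\}$ uniformly, and set
$$\ell_0=1,\qquad \ell_i=p^{2u}b^{\,i-1}\quad(i\ge1).$$
Let $z_0=0$. For $i\ge1$, let $z_i=z_{i-1}+\xi_i\ell_{i-1}$, where $\xi_i$ is independent and uniform in $\{0,\dots,\ell_i/\ell_{i-1}-1\}$. These values are drawn only when needed.

The *nodes of level $i$* are the integer intervals $[z_i+k\ell_i,\,z_i+(k+1)\ell_i)$ for $k\in\mathbb Z$. Any two nodes are nested or disjoint. A node of level $i\ge1$ is the union of at most $b$ nodes of level $i-1$, its *children*. We call this structure *the tree*.

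When a packet $j$ with $\lambda=|W_j|$ is released, we treat it as follows.

1. If $\lambda/p<\ell_i<p\lambda$ for some $i\ge1$, discard $j$.
2. Otherwise let $i\ge1$ be least with $\ell_i\ge p\lambda$. If no node of level $i$ contains $W_j$, discard $j$.
3. Otherwise call that node the *home* of $j$. The *trimmed window* $W'_j$ is the union of those children of the home that lie in $W_j$.

**Lemma 2.3.** *Each packet is discarded with probability at most $2/p$, and each surviving packet has a nonempty trimmed window. For every schedulable set $F$ and every finite set $U$ of slots, at most $(1+4/p)|U|$ surviving packets of $F$ satisfy $W'_j\subseteq U$.*

## 3 Decomposition into Short Instances

Weights play no role in this section. The instance is arbitrary and has $n$ packets.

**Definition 3.1.** An *online decomposition of length $S$* gives a label to every slot. It also gives some of the packets a label and an interval $W''_j\subseteq W_j$, the *final window*. It must satisfy the following.

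- **(D1)** Each label is carried by at most $S$ slots.
- **(D2)** The label of slot $t$ is known at time $t$.
- **(D3)** At the first slot of $W''_j$, we know the label of $j$ and the number of slots of $W''_j$ that carry this label.

The slots and packets with label $g$ form the *group* $g$. Number its slots $0,1,\dots$ in order of time. The instance $\mathcal I_g$ consists of the packets of the group, where the window of $j$ is the set of numbers of the group's slots in $W''_j$. A packet for which this set is empty is dropped.

Throughout, $p$ and $b$ are as in Section 2, and
$$H=bp^2,\qquad S=b^{8H+1}.$$

**Blocks.** We first apply the three rules of Section 2. Then, in each slot $t$, we consider the nodes $v$ that have a child $c$ beginning at $t$, from higher levels to lower levels. Let $Q$ consist of

- the packets with home $v$ whose trimmed window begins at $t$, and
- the packets that have just been passed down to $v$, if any.

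If $Q$ is empty, we do nothing; this is the case at all but finitely many levels. Otherwise we proceed as follows.

- If $v$ has no block yet and $|Q|\le|c|/p$, we *pass $Q$ down* to $c$. The window of each packet in $Q$ is replaced by $c$.
- Otherwise, if $v$ has no block yet, we *open* the block $B(v)$, which consists of $c$ and all later children of $v$. These children are the *cells* of the block. Whether $B(v)$ is new or not, we *anchor* the packets of $Q$ at $B(v)$. Their current windows become final.

Nothing is passed down to a single slot, because $|Q|\ge1>1/p$. So every surviving packet is anchored, and this happens at the first slot of its final window. The final window is a union of cells of the packet's block and is contained in $W'_j$. A node $v$ receives packets from above only at its first slot, and it receives at most $|v|/p$ of them.

Blocks of different nodes count as different, even if they coincide as sets. We say that $B(v')$ is *below* $B(v)$ if $v'$ is contained in a cell of $B(v)$. The *depth* of a block is one plus the number of blocks that it is below.

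**Lemma 3.2.** *If two distinct blocks intersect, then one is below the other, and the upper one is opened first. Moreover, $\sum_B|B|\le bpn$.*

*Proof.* If $B(v)$ and $B(v')$ intersect, the two nodes are nested, say $v'\subsetneq v$. The child of $v$ that contains $v'$ meets $B(v)$, so it is a cell. Block $B(v)$ is opened no later than the first slot of this cell, and $B(v')$ is opened no earlier. Within a slot, $v$ is treated before $v'$.

When a block $B$ is opened with first cell $c$, more than $|c|/p\ge|B|/(bp)$ packets are anchored at it. No packet is anchored twice, which gives the second claim. ∎

In particular, the depth of a block is known when it is opened, and blocks of equal depth are disjoint. A block of depth $h+1$ is below exactly one block of depth $h$, its *parent*. We discard all packets anchored at depth greater than $H$.

**Lemma 3.3.** *Let $F$ be schedulable. For every outcome of the tree there is a set $F'\subseteq F$ of packets anchored at depth at most $H$ that is schedulable within the final windows, such that $\mathbb E|F\setminus F'|\le8n/p$.*

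*Proof.* Let $F_1$ be the set of packets of $F$ that survive the rules of Section 2. By Lemma 2.3, $\mathbb E|F\setminus F_1|\le2n/p$.

Let $U$ be a finite set of slots, and consider a packet $j$ with $W''_j\subseteq U$ but $W'_j\not\subseteq U$. This packet was passed down, so $W''_j$ is a node. Let $v$ be the largest node with $W''_j\subseteq v\subseteq U$. The home of $j$ contains $W''_j$ and is not contained in $U$, so it is a proper ancestor of $v$. Hence $j$ was passed down to $v$ on its way to $W''_j$. The maximal nodes inside $U$ are disjoint, and each such node $v$ receives at most $|v|/p$ packets. So there are at most $|U|/p$ such packets $j$.

Together with Lemma 2.3, at most $(1+5/p)|U|$ packets of $F_1$ have their final window inside $U$. For $A\subseteq F_1$ and $U=\bigcup_{j\in A}W''_j$, this gives $|A|-|U|\le5|A|/p$. By Hall's theorem, removing at most $5n/p$ packets from $F_1$ leaves a set $F_2$ that is schedulable within the final windows.

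Let $U_h$ be the union of the blocks of depth $h$. Then $U_1\supseteq U_2\supseteq\cdots$, and $\sum_h|U_h|\le bpn$ by Lemma 3.2. Hence $|U_{H+1}|\le bpn/H=n/p$. Packets anchored at depth greater than $H$ have their final windows inside $U_{H+1}$, so the schedulable set $F_2$ contains at most $n/p$ of them. Removing these gives $F'$. ∎

From now on, "block" means a block of depth at most $H$. The *subblocks* of a block are the blocks whose parent it is.

**Groups.** For $0\le h\le H$ let $\sigma_h=\ell_{1+8(H-h)}$. An *$h$-chunk* is a node of length $\sigma_h$. Note that $\sigma_{h-1}=b^8\sigma_h$ and $\sigma_0\le S$.

A block $B(v)$ of depth $h$ is *small* if $|v|\le\sigma_{h-1}$ and *large* otherwise. A small block lies inside one $(h-1)$-chunk. Every cell of a large block is a union of $(h-1)$-chunks.

Labels are assigned by three rules.

1. Initially, each slot is labeled with the name of the $0$-chunk that contains it.
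2. When a large block $B$ of depth $h$ is opened, we *shuffle* it: its $h$-chunks exchange their labels according to a uniformly random permutation. Small blocks are not shuffled.
3. Let $\pi_B(g)$ be the fraction of the slots of $B$ that have label $g$ when $B$ is opened. Each packet anchored at $B$ independently receives label $g$ with probability $\pi_B(g)$.

Part (a) of the next lemma shows that each $h$-chunk in rule 2 has a single label, so the rule is well defined.

**Lemma 3.4.** *Let $B$ be a block of depth $h$.*

*(a) Just before $B$ is opened, the labels are constant on the intersection of $B$ with any $(h-1)$-chunk. Hence a small block carries a single label, and every label that occurs in a large block occupies at least $b^8$ of its $h$-chunks.*

*(b) Once $B$ has been opened and, if large, shuffled, the number of slots with a given label in a given cell of $B$ never changes.*

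*Proof.* For (a) we use induction on $h$. By Lemma 3.2, the only earlier blocks that meet $B$ are those above it. If $h=1$, the labels on $B$ are therefore the initial ones. If $h>1$, they are the ones present just after the parent was treated. By induction, a small parent has a single label. A large parent has a single label on each of its $(h-1)$-chunks, both before and after its shuffle. This proves (a).

Every later block that meets $B$ lies inside one cell of $B$, and a shuffle only permutes labels within its block. This proves (b). ∎

The procedure is an online decomposition of length $S$. Property (D1) holds because shuffles permute labels and $\sigma_0\le S$. Property (D2) holds because a block opened after time $t$ does not contain $t$. Property (D3) follows from Lemma 3.4(b), since a final window is a union of cells of a block that is already open.

It remains to show that each group receives its fair share of the capacity.

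**Lemma 3.5.** *Fix the tree. Let $F'$ be a set of packets anchored at depth at most $H$ that is schedulable within the final windows. In expectation over the labels, all but $2n/p$ packets of $F'$ can be scheduled simultaneously, each in a slot of its final window that carries its label.*

*Proof.* The blocks and anchors are determined by the instance and the tree. Fix a schedule of $F'$ within the final windows. For $j\in F'$, let $c(j)$ be the cell of $j$'s block in which $j$ is scheduled. For a cell $c$ of any block, define
$$F(c)=\{j\in F':c(j)\subseteq c\},\qquad D(c)=|c|-|F(c)|.$$
All packets of $F(c)$ are scheduled in $c$, so $0\le D(c)\le|c|$. Let $D_g(c)$ be the number of slots in $c$ with final label $g$, minus the number of packets in $F(c)$ with label $g$. Let $D(B)$ and $D_g(B)$ be the sums of these quantities over the cells of $B$. Put
$$\Phi(B)=\sum_{c\text{ cell of }B}\ \sum_g\big|D_g(c)-\pi_B(g)D(c)\big|.$$

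*Step 1: at most $\sum_B\Phi(B)$ packets are lost.* For each pair $(c,g)$ with $D_g(c)<0$, mark $-D_g(c)$ packets of $F(c)$ with label $g$. Remove all marked packets. Since $D(c)\ge0$, their number is at most $\sum_B\Phi(B)$.

Now, for every $c$ and $g$, the remaining packets with label $g$ and $c(j)\subseteq c$ are no more numerous than the slots of $c$ with label $g$. The cells form a laminar family, so this is Hall's condition. Thus each remaining packet $j$ can be given its own slot in $c(j)\subseteq W''_j$ with the right label.

*Step 2: a recursion for $\Phi$.* If $B$ is small, all its slots have the same label, and so do all packets anchored at or below it. Then $\Phi(B)=0$, and we set $e(B)=0$.

Let $B$ be large, and let $\Lambda$ be the labeling just after its shuffle. For $t\in B$ put
$$a(t)=\begin{cases}D(B')/|B'|&\text{if $t$ lies in a subblock $B'$ of $B$},\\ 1&\text{otherwise.}\end{cases}$$
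These numbers lie in $[0,1]$ and do not depend on any label.

Fix a cell $c$ of $B$. Let $x(c)$ be the number of packets $j\in F'$ with $c(j)=c$, and let $x_g(c)$ count those among them with label $g$. Let $N_g(c)$ be the number of slots of $c$ that lie in no subblock and have $\Lambda$-label $g$. These slots are never relabeled. With sums over $B'$ ranging over the subblocks inside $c$, we have
$$D_g(c)=N_g(c)+\sum_{B'}D_g(B')-x_g(c),\qquad\sum_{t\in c}a(t)=D(c)+x(c).$$
The labels on a subblock $B'$ do not change between the shuffle of $B$ and the opening of $B'$. Therefore
$$Y_g(c):=\sum_{t\in c:\ \Lambda(t)=g}a(t)=N_g(c)+\sum_{B'}\pi_{B'}(g)D(B').$$
Combining the three identities gives
$$\begin{aligned}D_g(c)-\pi_B(g)D(c)={}&\Big[Y_g(c)-\pi_B(g)\sum_{t\in c}a(t)\Big]-\Big[x_g(c)-\pi_B(g)x(c)\Big]\\&+\sum_{B'}\Big[D_g(B')-\pi_{B'}(g)D(B')\Big].\end{aligned}\tag{3.1}$$

Let $e(B)$ be the sum, over all cells $c$ of $B$ and all labels $g$, of the absolute values of the first two brackets. The triangle inequality gives $\sum_g|D_g(B')-\pi_{B'}(g)D(B')|\le\Phi(B')$. Hence
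$$\Phi(B)\le e(B)+\sum_{B'\text{ subblock of }B}\Phi(B').$$
Depths are at most $H$, so unrolling this recursion yields
$$\sum_B\Phi(B)\le H\sum_Be(B).\tag{3.2}$$

*Step 3: bounding $e(B)$.* Let $B$ be large of depth $h$. Condition on the labeling just before its shuffle, which fixes $\pi_B$. Labels that do not occur in $B$ contribute nothing to $e(B)$. A label $g$ that does occur occupies $k_g=\pi_B(g)|B|/\sigma_h$ of the $h$-chunks of $B$, and $k_g\ge b^8$ by Lemma 3.4(a).

After the shuffle, these chunks form a uniformly random $k_g$-subset of the $h$-chunks of $B$. Give a chunk $\kappa$ the value $\sum_{t\in\kappa\cap c}a(t)\in[0,\sigma_h]$. Then $Y_g(c)$ is the sum of $k_g$ values sampled without replacement. Its mean is $\pi_B(g)\sum_{t\in c}a(t)$, and its variance is at most $k_g\sigma_h^2$.

The variable $x_g(c)$ is binomial with mean $\pi_B(g)x(c)$. Its variance is at most $\pi_B(g)|B|\le k_g\sigma_h^2$.

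So each of the first two brackets in (3.1) has expected absolute value at most $\sigma_h\sqrt{k_g}\le\sigma_hk_g/b^4$. Since $\sum_g\sigma_hk_g=|B|$ and $B$ has at most $b$ cells, we obtain $\mathbb E[e(B)]\le2|B|/b^3$. By (3.2) and Lemma 3.2,
$$\mathbb E\Big[\sum_B\Phi(B)\Big]\le bp^2\cdot\frac{2bpn}{b^3}=\frac{2p^3n}{b}\le\frac{2n}{p}.\qquad∎$$

Lemmas 3.3 and 3.5 together give the decomposition theorem.

**Theorem 3.6.** *For every integer $p\ge4$ there is a randomized online decomposition of length $S=b^{8bp^2+1}$, where $b=p^{2p}$, with the following property. For every instance with $n$ packets and every schedulable set $F$, in expectation all but $10n/p$ packets of $F$ can be scheduled simultaneously within their instances $\mathcal I_g$.*

## 4 Abstraction of Online Algorithms

We now set $p=\lceil10KM/\varepsilon\rceil$, so that $S$ depends only on $\varepsilon$. Inside a group, an algorithm can face only finitely many situations.

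**Definition 4.1.** An instance is *short* if its windows lie in $\{0,\dots,S-1\}$, its weights lie in $\Theta$, and each triple $(r,d,w)$ occurs at most $S$ times.

An *algorithm map* $f$ receives a slot $t<S$ and the multiset of triples that a short instance releases up to $t$. It returns a triple to be sent, or it idles. We require that, on every short instance, a packet with the returned triple is unsent and available in slot $t$. We write $f(\mathcal I)$ for the gain of $f$ on $\mathcal I$.

There are finitely many short instances and algorithm maps, and both can be listed. Consider the linear program
$$\begin{aligned}\text{maximize }&\ \nu\\ \text{subject to }&\ \sum_fy_f\,f(\mathcal I)\ge\nu\cdot\mathrm{Opt}(\mathcal I)\quad\text{for every nonempty short }\mathcal I,\\&\ \sum_fy_f=1,\qquad y\ge0.\end{aligned}\tag{4.1}$$
Its coefficients are rational. Let $(y,\nu)$ be an optimal solution.

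**Lemma 4.2.** *We have $\nu>0$ and $1/\nu\le\rho^*$.*

*Proof.* Take any $\rho$-competitive algorithm, and present simultaneous packets to it in a fixed order of their triples. With its random choices fixed, it acts on short instances as an algorithm map. Its randomness thus induces a distribution on the maps, and this distribution is feasible for (4.1) with value $1/\rho$. ∎

The lemma also holds if competitiveness is defined with an additive constant. Run the given algorithm with all weights multiplied by a large factor, and let the factor tend to infinity. Since (4.1) involves finitely many instances, the additive term vanishes.

Our algorithm is assembled as follows.

1. Reduce to weights in $\Theta$ by Lemma 2.1, and filter the packets by Lemma 2.2.
2. Apply the decomposition of Theorem 3.6.
3. In each $\mathcal I_g$ keep at most $S$ copies of each triple. This does not change the optimum and makes the instance short.
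4. For each group draw an algorithm map from the distribution $y$, independently of everything else. In each slot, follow the map of the slot's group.

**Theorem 4.3.** *This online algorithm $\mathsf A$ satisfies*
$$1/\nu\ \le\ \rho^*\ \le\ \rho_{\mathsf A}\ \le\ (1+6\varepsilon)/\nu.$$
*Hence randomized packet scheduling with deadlines has a competitive-ratio approximation scheme, and $\rho^*$ is computable. For fixed $\varepsilon$, the time that $\mathsf A$ spends per slot is polynomial in the encoding length of the input so far and of the slot number.*

*Proof.* We first check that $\mathsf A$ is online. By (D2), in each slot we know its group and its number within the group. A packet with release time $i$ in $\mathcal I_g$ has a final window that begins no later than slot number $i$ of group $g$. By (D3), its deadline in $\mathcal I_g$ is known by then. Groups share neither slots nor packets, so the combined schedule is feasible.

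Let $\mathcal I$ have weights in $\Theta$. After filtering, it has $n\le K\cdot\mathrm{Opt}(\mathcal I)$ packets and the same optimum. Apply Theorem 3.6 with $F$ an optimal set. Every weight is at most $M$, so
$$\mathbb E\Big[\sum_g\mathrm{Opt}(\mathcal I_g)\Big]\ge\mathrm{Opt}(\mathcal I)-\frac{10Mn}{p}\ge(1-\varepsilon)\,\mathrm{Opt}(\mathcal I).$$
The instances $\mathcal I_g$ do not depend on the maps drawn. Conditioned on the decomposition, group $g$ therefore gains at least $\nu\cdot\mathrm{Opt}(\mathcal I_g)$ in expectation. With Lemma 2.1 and $\varepsilon\le1/10$, we get
$$\rho_{\mathsf A}\le\frac{1+\varepsilon}{(1-\varepsilon)^3\,\nu}\le\frac{1+6\varepsilon}{\nu}.$$
Lemma 4.2 gives the lower bound. To reach a prescribed accuracy $\delta$, choose $\varepsilon\le\delta/6$ and output $\rho'=1/\nu$.

For the running time, we count drawing a uniform random integer as an elementary operation. Rounding weights and testing schedulability take polynomial time. The number of tree levels in use is logarithmic in the largest deadline. Labels need to be stored only inside blocks, whose total length is at most $bpn$. The algorithm maps are tables of constant size. ∎

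Short instances have windows of length at most $S$. So the theorem also shows that bounding all window lengths by $S$ lowers the optimal ratio by a factor of at most $1+6\varepsilon$.

## 5 Extensions to Other Settings

**Higher bandwidth.** In the model of Kesselman et al. [15], up to $m$ packets can be sent in each slot. Let $\rho^*_m$ and $\rho^{\det}_m$ be the optimal randomized and deterministic ratios for bandwidth $m$. The decomposition can be used unchanged, and only its analysis is affected by $m$.

**Theorem 5.1.** *For every $m$ there is a competitive-ratio approximation scheme for randomized packet scheduling with bandwidth $m$.*

**Fractional schedules.** A *fractional algorithm* chooses in slot $t$ amounts $x_{jt}\ge0$ of the packets with $t\in W_j$, subject to $\sum_jx_{jt}\le1$ and $\sum_tx_{jt}\le1$. It gains $\sum_{j,t}w_jx_{jt}$. This is the slotted form of the timesharing model of [7]. Randomization does not help here, because amounts can be replaced by their expectations. Let $\rho^{\mathrm f}$ be the optimal fractional ratio.

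**Theorem 5.2.** *There is a competitive-ratio approximation scheme for fractional packet scheduling. In particular, $\rho^{\mathrm f}$ is computable.*

**The limit of large bandwidth.** Chin et al. [6] gave deterministic algorithms whose ratios tend to $e/(e-1)$ as $m\to\infty$, by discretizing one particular algorithm. They also proved a lower bound of $5/4$ for every $m$. The next lemma discretizes an arbitrary fractional algorithm.

**Lemma 5.3.** *Suppose that $(1+\varepsilon)^{1-\varepsilon m}(m+1+1/\varepsilon)\le\varepsilon$. Then a $\rho$-competitive fractional algorithm yields a deterministic algorithm for bandwidth $m$ with ratio at most $\rho(1+\varepsilon)^2/(1-\varepsilon)$.*

**Theorem 5.4.** *For every $m$ we have $\rho^{\mathrm f}\le\rho^*_m\le\rho^{\det}_m$. For every $\delta>0$ one can compute an $m_0$ such that $\rho^{\det}_m\le(1+\delta)\rho^{\mathrm f}$ for all $m\ge m_0$. Thus both sequences converge to the computable number $\rho^{\mathrm f}$.*

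## 6 Conclusions

The optimal randomized competitive ratio of packet scheduling with deadlines can be computed to any accuracy, and polynomial-time algorithms come arbitrarily close to it. The reason is that every instance can be split online into instances of constant length while losing almost none of the optimum.

Our bound on that length is triply exponential in $O(\varepsilon^{-1}\log(1/\varepsilon))$, so a closed form for $\rho^*$, or even its first digits, will require further ideas. The analysis needs the input to be independent of the shuffles, and it does not cover adaptive adversaries. It also leaves open the deterministic ratio for a fixed bandwidth $m\ge2$.

## A Related work

The table lists the best published bounds known to us. Here $\phi\approx1.618$ is the golden ratio. Deadlines are *agreeable* if a later release never comes with an earlier deadline.

| Setting | Lower bound | Upper bound |
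|---|---|---|
| deterministic | $\phi$ [1, 7, 11] | $\phi$ [21] |
| randomized, oblivious adversary | $5/4$ [7] | $e/(e-1)$ [6] |
| same, windows of length at most 2 | $5/4$ [7] | $5/4$ [6] |
| same, agreeable deadlines | $5/4$ [7] | $4/3$ [13] |
| randomized, adaptive adversary | $4/3$ [4] | $e/(e-1)$ [4, 14] |
| bandwidth $m\to\infty$ | $5/4$ [6] | $e/(e-1)$ [6] |

Theorems 4.3 and 5.4 reduce the gaps in the second and last rows to finite computations.

## B Proofs of Section 2

*Proof of Lemma 2.1.* Round each weight down to a power $(1+\varepsilon)^k$ with $k\in\mathbb Z$. This loses a factor of at most $1+\varepsilon$. Draw $o\in\{0,\dots,1/\varepsilon-1\}$ uniformly, and discard the packets with $\lfloor k/L\rfloor\equiv o\pmod{1/\varepsilon}$. Each packet survives with probability $1-\varepsilon$.

The surviving exponents form *ranges* of $K$ consecutive integers. Weights from different ranges differ by a factor of at least $(1+\varepsilon)^L\ge1/\varepsilon$. Run a separate copy of the given algorithm on each range, with weights scaled into $\Theta$. In each slot, every copy proposes at most one packet and continues as if it had been sent. We send the heaviest proposal.

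If that proposal has weight $w$, all proposals in the slot together weigh at most $w(1+\varepsilon+\varepsilon^2+\cdots)=w/(1-\varepsilon)$. The optima of the ranges sum to at least the surviving rounded weight of an optimal set. Hence the expected gain is at least
$$(1-\varepsilon)\cdot\frac1\rho\cdot\frac{1-\varepsilon}{1+\varepsilon}\cdot\mathrm{Opt}(\mathcal I).\qquad∎$$

*Proof of Lemma 2.2.* Consider the packets in order of arrival. Keep a packet if it forms a schedulable set together with the kept packets of the same weight. This test uses the original windows and ignores what has been sent.

The kept packets of each weight span, in the matroid, all packets of that weight. So no rank in (2.1) changes, and neither does the optimum. The kept packets of each of the $K$ weights form a schedulable set, and all weights are at least $1$. Each such set therefore has at most $\mathrm{Opt}(\mathcal I)$ members. ∎

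*Proof of Lemma 2.3.* The open interval $(\lambda/p,\,p\lambda)$ contains at most one power of $p^2$. Each power $(p^2)^k$ with $k\ge1$ is one of the lengths $\ell_1,\ell_2,\dots$ for exactly one value of $u$. So rule 1 discards the packet with probability at most $1/p$. Given $u$, the shift $z_i$ is uniform modulo $\ell_i$. So rule 2 discards the packet with probability at most $(\lambda-1)/\ell_i\le1/p$.

If the home has level $1$, then $W'_j=W_j$. If it has level $i\ge2$, then $\ell_{i-1}<p\lambda$ by minimality of $i$, and rule 1 gives $\ell_{i-1}\le\lambda/p$. In both cases trimming removes at most $\lambda/p$ slots at each end. Thus $|W'_j|\ge\lambda/2>0$, and each end loses at most $2|W'_j|/p$ slots.

Let $J$ be a maximal interval of $U$. If $W'_j\subseteq J$, then $W_j$ lies in the interval obtained by extending $J$ by $\lfloor2|J|/p\rfloor$ slots on each side. Since $F$ is schedulable, at most $(1+4/p)|J|$ of its packets have this property. Summing over $J$ proves the claim. ∎

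## C Proofs of Section 5

*Proof of Theorem 5.1.* Call a set schedulable if it can be sent with at most $m$ packets per slot. These sets again form a matroid, so Lemma 2.2 is unchanged. In Lemma 2.1, place the proposals of each copy on $m$ links and send the heaviest proposal on each link. The bound in Lemma 2.3 becomes $(1+4/p)m|U|$.

Blocks and labels are constructed exactly as before, so Lemmas 3.2 and 3.4 hold. In Lemma 3.3, the deficiency of a set $A$ is $|A|-m|U|\le5|A|/p$, and the depth cutoff loses at most $m|U_{H+1}|\le mn/p$ packets.

In Lemma 3.5, count each slot $m$ times in $D$, $D_g$ and $N_g$, and put $a(t)=m$ outside the subblocks. Then (3.1) and (3.2) hold as written. Now $a(t)\in[0,m]$ and $x(c)\le m|B|$, so both variances are at most $m^2k_g\sigma_h^2$. The expected loss in this lemma is at most $2mn/p$.

The total loss is at most $(7+3m)n/p\le10mn/p$. Choose $p=\lceil10mKM/\varepsilon\rceil$, allow $mS$ copies of each triple in a short instance, and let algorithm maps return up to $m$ triples. The proofs of Lemma 4.2 and Theorem 4.3 then apply. ∎

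*Proof of Theorem 5.2.* Number the copies of each triple in a short instance. Introduce a variable $x_{jt}(P)\ge0$ for each slot $t<S$, each set $P$ of packets that a short instance releases up to $t$, and each $j\in P$ with $t\in W_j$. For every nonempty short instance $\mathcal I$, require that the variables of its prefixes form a fractional schedule with gain at least $\nu\cdot\mathrm{Opt}(\mathcal I)$. Maximize $\nu$. This is a finite rational linear program. Every $\rho$-competitive fractional algorithm gives a solution of value $1/\rho$, so $1/\nu\le\rho^{\mathrm f}$.

Use an optimal solution in place of the algorithm maps in Section 4. In Lemma 2.1, regard a slot as the interval $[0,1)$, lay out the amounts proposed by each copy on this interval, and use the heaviest proposal at each point. The proof of Theorem 4.3 then gives a randomized fractional algorithm with ratio at most $(1+6\varepsilon)/\nu$.

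Up to any slot, this algorithm makes finitely many random choices, each with finitely many outcomes and rational probabilities. Its expected amounts can therefore be computed online. They define a deterministic fractional algorithm with the same expected gain. ∎

*Proof of Lemma 5.3.* Round the weights down to powers of $1+\varepsilon$. Divide each slot into $m$ subslots, and run the fractional algorithm on the resulting instance of bandwidth one. This instance has the same optimum as the rounded instance with bandwidth $m$. Let $q_{\theta t}$ be $1-\varepsilon$ times the total amount of packets of weight $\theta$ processed in the subslots of $t$. These numbers are known at time $t$, and $\sum_\theta q_{\theta t}\le(1-\varepsilon)m$.

In slot $t$, for each weight $\theta$, propose up to $\lceil q_{\theta t}\rceil$ available packets of weight $\theta$ that have not been proposed before. Take as many as possible, earliest deadline first. This rule maximizes the number of packets scheduled under the given slot capacities [8]. By integrality of bipartite matching, it proposes at least $\sum_tq_{\theta t}$ packets of weight $\theta$ in total. So the proposals weigh at least $1-\varepsilon$ times the fractional gain.

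In each slot send the $m$ heaviest proposals, or all of them if there are fewer. Suppose some proposal in slot $t$ is not sent. Let the sent packets have $k$ distinct weights, the largest being $\theta_1$. Then $m\le(1-\varepsilon)m+k$, so $k\ge\varepsilon m$. Every unsent proposal thus has weight at most $\theta'=\theta_1(1+\varepsilon)^{1-\varepsilon m}$. Together the unsent proposals weigh at most
$$\sum_{\theta\le\theta'}\theta\,(q_{\theta t}+1)\le\theta'(m+1+1/\varepsilon)\le\varepsilon\theta_1.$$
Hence we send at least a $1/(1+\varepsilon)$ fraction of the proposed weight. Including the initial rounding gives the stated ratio. ∎

*Proof of Theorem 5.4.* Let $\mathsf A$ be $\rho$-competitive for bandwidth $m$. Given an instance $\mathcal I$ of bandwidth one, present $m$ copies of each packet to $\mathsf A$. The new instance has optimum at least $m\cdot\mathrm{Opt}(\mathcal I)$. Let $x_{jt}$ be the expected number of copies of $j$ sent in slot $t$, divided by $m$. This defines a $\rho$-competitive fractional algorithm, so $\rho^{\mathrm f}\le\rho^*_m$. Clearly $\rho^*_m\le\rho^{\det}_m$.

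Given $\delta$, choose $\varepsilon$ with $(1+6\varepsilon)(1+\varepsilon)^2/(1-\varepsilon)\le1+\delta$. The hypothesis of Lemma 5.3 holds for all $m$ beyond a computable $m_0$. Applying that lemma to the algorithm of Theorem 5.2 gives $\rho^{\det}_m\le(1+\delta)\rho^{\mathrm f}$ for these $m$. ∎
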